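\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Khintchine theorems for groups of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary subgroup of $\SL_2(\bbZ)$, let $y\in\bbT^2$, and let $\psi$ be non-increasing. We show that $\|gx-y\|<\psi(\|g\|)$ has infinitely many solutions $g\in\Gamma$ for almost every $x$ exactly when $\sum_g\psi(\|g\|)^2$ diverges, provided that $\Gamma$ has critical exponent less than one or that $y$ is Diophantine. For subgroups of finite index this law can fail, and we find the exact criterion for every $y$. Together these results settle the problem for all finitely generated non-elementary subgroups.
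\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

A subgroup $\Gamma<\SL_2(\bbZ)$ acts on $\bbT^2=\bbR^2/\bbZ^2$ and preserves the Lebesgue measure $m$. Given a target $y\in\bbT^2$ and a non-increasing function $\psi:[1,\infty)\to(0,\frac12]$, we want to compute the measure of
\[
W(y,\psi)=\{x\in\bbT^2:\ \|gx-y\|<\psi(\|g\|)\text{ for infinitely many }g\in\Gamma\}.
\]
The norm of a matrix is the Euclidean operator norm, and the norm of a point of a torus is its distance to $0$. The growth of $\Gamma$ is described by
\[
\Gamma_T=\{g\in\Gamma:\|g\|\le T\},\qquad N(T)=\#\Gamma_T,\qquad
\delta_\Gamma=\limsup_{T\to\infty}\frac{\log N(T)}{2\log T}.
\]
The number $\delta_\Gamma\in[0,1]$ is the critical exponent of the action on the hyperbolic plane. For $\psi(T)=T^{-\alpha}$, Finkelshtein \cite{Fi} proved that $W(y,\psi)$ is null if $\alpha>\delta_\Gamma$ and conull if $\alpha<\delta_\Gamma$. We replace this by a necessary and sufficient condition on $\psi$.

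\subsection{The convergence--divergence dichotomy}\hfill{}\par
Call $y$ \emph{Diophantine} if there are $c,M>0$ such that $\|qy\|\ge cq^{-M}$ for all $q\in\bbN$. The remaining points form a set of Hausdorff dimension zero.

\begin{mthm}\label{A}
Let $\Gamma<\SL_2(\bbZ)$ be non-elementary and let $y\in\bbT^2$. Assume that $\delta_\Gamma<1$, or that $y$ is Diophantine. Then $W(y,\psi)$ is
\begin{enumerate}
\item null if $\sum_{g\in\Gamma}\psi(\|g\|)^2<\infty$,
\item conull if $\sum_{g\in\Gamma}\psi(\|g\|)^2=\infty$.
\end{enumerate}
\end{mthm}

The group may contain parabolic elements and may be infinitely generated. A finitely generated subgroup of infinite index has $\delta_\Gamma<1$ \cite{Be71}, so for such a group every target is allowed. Finitely generated non-elementary groups satisfy $N(T)\asymp T^{2\delta_\Gamma}$ \cite{Su,Ro03}, and for them the series can be replaced by $\sum_n n^{2\delta_\Gamma-1}\psi(n)^2$.

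\begin{remark}
The closest earlier result is the second theorem of \cite{Fi}, which concerns convex cocompact groups. For $\psi(T)=T^{-\delta_\Gamma}(\log T)^a$ it gives measure zero if $a<-\frac12$ and full measure if $a>\frac52$. By Theorem~\ref{A} the measure is full exactly when $a\ge-\frac12$. The theorem in \cite{Fi} allows general nested measurable targets, whereas we treat only discs. The exponent for $\SL_2(\bbZ)$ is due to Ghosh, Gorodnik and Nevo \cite{GGN}. Southerland \cite{So} and Judge and Southerland \cite{JS} later obtained results on exponents for translation surfaces. For the linear action on the plane, see Laurent and Nogueira \cite{LN} and Kelmer \cite{Ke}.
\end{remark}

When $\delta_\Gamma<1$ we can count the solutions, and the target may move with $g$.

\begin{mthm}\label{B}
Let $\Gamma<\SL_2(\bbZ)$ be non-elementary with $\delta_\Gamma<1$. There is $c=c(\Gamma)>0$ with the following property. Let $(y_g)_{g\in\Gamma}$ be arbitrary points of $\bbT^2$, and suppose that $\Psi(T)=\pi\sum_{g\in\Gamma_T}\psi(\|g\|)^2$ is unbounded. Then for a.e.\ $x$, as $T\to\infty$,
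\[
\#\{g\in\Gamma_T:\ \|gx-y_g\|<\psi(\|g\|)\}=\Psi(T)+O\big(\Psi(T)^{1-c}\big).
\]
\end{mthm}

\subsection{Subgroups of finite index}\hfill{}\par
When $\delta_\Gamma=1$, some condition on $y$ is needed in Theorem~\ref{A}. For subgroups of finite index we determine the answer for every target.

For $n\ge0$ let $q_n$ be the least order of a rational point $w\in\bbT^2$ with $\|y-w\|\le2^{-n}$. The sequence $q_n$ is non-decreasing. If $y$ is not rational, each set $I_q=\{n:q_n=q\}$ is a finite, possibly empty, interval. In that case put
\[
\fS(y,\psi)=\sum_{q=1}^\infty\ \max_{\substack{I\subset I_q\\ \#I\le q^2}}\ \sum_{n\in I}4^n\psi(2^n)^2 .
\]
Without the restriction $\#I\le q^2$, this series would converge or diverge together with the one in Theorem~\ref{A}.

\begin{mthm}\label{C}
Let $\Gamma<\SL_2(\bbZ)$ have finite index.
\begin{enumerate}
\item If $y$ is not rational, then $W(y,\psi)$ is null when $\fS(y,\psi)<\infty$ and conull when $\fS(y,\psi)=\infty$.
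\item If $y$ is rational and $\omega=\limsup_{T\to\infty}T\psi(T)$, then
\[
m(W(y,\psi))\asymp_{\Gamma,y}\min(1,\omega^2),
\]
and $W(y,\psi)$ is conull when $\omega=\infty$.
\end{enumerate}
\end{mthm}

\begin{cor}\label{kurzweil}
Let $\Gamma<\SL_2(\bbZ)$ have finite index. The dichotomy of Theorem~\ref{A} holds at $y$ for all $\psi$ if and only if there is $C>0$ such that
\[
\|qy\|\ge e^{-Cq^2}\qquad\text{for all }q\in\bbN .
\]
\end{cor}

\begin{cor}\label{endpoint}
Let $\Gamma<\SL_2(\bbZ)$ be finitely generated and non-elementary. For every $y$ and a.e.\ $x$, the inequality $\|gx-y\|<\|g\|^{-\alpha}$ has infinitely many solutions $g\in\Gamma$ if and only if $\alpha\le\delta_\Gamma$.
\end{cor}

\begin{remark}
Corollary~\ref{kurzweil} and Theorem~\ref{C} resemble the theorems of Kurzweil \cite{Ku} and of Fuchs and Kim \cite{FK} on circle rotations. There the arithmetic condition is on the rotation number, and here it is on the target.
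\end{remark}

\begin{remark}
For non-elementary groups, one case is not decided here: $\Gamma$ is infinitely generated, $\delta_\Gamma=1$, and $y$ is not Diophantine.
\end{remark}

\subsection{Correlation and equidistribution estimates}\hfill{}\par
The proofs in \cite{Fi} bound the norm of an averaging operator. We instead estimate the overlaps of the thin ellipses $\{x:\|gx-y\|<r\}$. Away from the cusps, the normalized correlation of the ellipses of $g$ and $h$ is $O(\|hg^{-1}\|^{-1})$, and this suffices when $\delta_\Gamma<1$. When $\delta_\Gamma=1$ this bound loses a logarithm, and we must know where the centers $g^{-1}y$ lie. For $X>0$ define
\[
H_y(X)=\min_{q\in\bbN}\big(q+X\|qy\|\big).
\]

\begin{theorem}\label{equi}
Let $\kappa=1/400$. For every subgroup $\Gamma<\SL_2(\bbZ)$, every $y\in\bbT^2$, every $T\ge1$ and every disc $Q\subset\bbT^2$ of radius $\rho$,
\[
\#\{g\in\Gamma_T:\ gy\in Q\}\ll\rho^2N(2T)+T^2H_y(T)^{-\kappa},
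\]
with an absolute implied constant.
\end{theorem}

\begin{remark}
For the full group $\SL_2(\bbZ)$, an estimate of this type follows from the effective equidistribution theorem of Str\"ombergsson \cite{St}. We need it for all subgroups. Our proof derives decay of Fourier coefficients from weak non-concentration, a strategy familiar from the work of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}.
\end{remark}

\subsection{Organization of the paper}\hfill{}\par
Counting lemmas are collected in \S\ref{background}. Theorem~\ref{B} is proved in \S\ref{thin} and Theorem~\ref{equi} in \S\ref{secequi}. The proof of Theorem~\ref{A} is completed in \S\ref{one}. Theorem~\ref{C} and the two corollaries are proved in \S\ref{lattices}.

\section{Background and Notation}\label{background}

We write $G=\SL_2(\bbZ)$, $\delta=\delta_\Gamma$ and $\mathrm e(t)=e^{2\pi it}$. The length of a vector is $|v|$, the open disc of radius $r$ about $z$ is $D(z,r)$, and $m$ also denotes area in $\bbR^2$. We fix a lift of $y$ to $\bbR^2$. The notation $A\ll B$ means $A=O(B)$. Implied constants may depend on $\Gamma$ and on the parameters $\epsilon,\eta$ below, except in \S\ref{secequi}, where they are absolute. Dyadic parameters run over $1,2,4,\dots$. In the upper half-plane $(\mathbf H^2,d)$ we take $o=i$, so that
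\[
d(g^{-1}o,h^{-1}o)=2\log\|hg^{-1}\|.
\]

\subsection{Matrices and lattice points}\hfill{}\par
We use the following standard fact in dimensions two and three.
\begin{itemize}
\item[(GN)] If the points of a lattice in a symmetric convex body span the ambient space, then their number is $O(\text{volume}/\text{covolume})$.
\end{itemize}
For a primitive vector $v\in\bbZ^2$ let $u_v(x)=x+\det(v,x)v$. This matrix generates the stabilizer of $v$ in $G$. For $g\in G$ let
\[
V(g)=\{v\in\bbZ^2\text{ primitive}:\ |v||gv|<\|g\|\}.
\]

\begin{lemma}\label{linalg}
\begin{enumerate}
\item For $g,h\in\SL_2(\bbR)$ and $v\in\bbR^2$,
\[
|v|\,\|hg^{-1}\|\le|hv|\,\|g\|+|gv|\,\|h\|.
\]
\item In the plane, $m(g^{-1}D(z,r)\cap h^{-1}D(z',s))\le4rs/\|hg^{-1}\|$.
\item For $g\in G$ and primitive $v$ there is $\tau\in\bbR$ such that
\[
|j+\tau|\le\frac{\|gu_v^j\|}{|v||gv|}\le|j+\tau|+1\qquad(j\in\bbZ).
\]
\item Let $v,v'$ be a basis of $\bbZ^2$ and let $\Omega$ be a set of integer vectors of length at most $Y$. Then $\#\{g\in G:gv\in\Omega,\ |gv'|\le Y\}\ll Y\sqrt{\#\Omega}$. In particular $\#G_T\ll T^2$.
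\item For each $X$, the set $V(g)$ contains $O(1)$ vectors with $X\le|v|<2X$, and $O(1)$ vectors with $X\le|gv|<2X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v,w$ be orthonormal. Write $hg^{-1}=h(vv^t+ww^t)g^{-1}$, and use $\|g^{-1}\|=\|g\|$ and $|w^tg^{-1}|=|gv|$.

(2) After applying $g$, the set lies in a disc of radius $r$ and in a strip of width $2s/\|hg^{-1}\|$.

(3) Use positive orthonormal bases beginning with $v/|v|$ and $gv/|gv|$. The matrix of $gu_v^j$ is then triangular. Its corner entry is $(j+\tau)|v||gv|$, and its diagonal entries are $(|gv|/|v|)^{\pm1}\le|v||gv|$.

(4) Given $gv=b$, the vector $gv'$ lies in a progression with difference $b$, so it has $O(Y/|b|)$ possible values. Also $\sum_{0\ne b\in\Omega}|b|^{-1}\ll\sqrt{\#\Omega}$.

(5) By (2), the vectors in question lie in a symmetric convex set of area at most $8$. Either (GN) applies or they lie on a line through $0$, which contains at most two primitive vectors.
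\end{proof}

We will also apply (4) to the rows of a matrix, by transposition.

\subsection{Growth of subgroups}\hfill{}\par
A non-elementary Fuchsian group has $\delta>0$, and has $\delta>\frac12$ if it contains a parabolic element \cite{Be68}. The next lemma is a form of the known supermultiplicativity of orbit counts; compare \cite{Ro02}.

\begin{lemma}\label{growth}
If $\Gamma$ is non-elementary and $\epsilon>0$, then $N(XT)\gg X^{2\delta-\epsilon}N(T)$ for all $X\ge1$ and $T>0$. In particular $N(T)=T^{2\delta+o(1)}$.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\Gamma$ contains a basis $F$ of the space of $2\times2$ matrices. So for all $g,h$ there is $f\in F$ with $\|gfh\|\asymp\|g\|\|h\|$. This defines a map $(g,h)\mapsto k=gfh$ from $\Gamma_Y\times\Gamma_T$ to $\Gamma_{CYT}$. Since $d(o,go)+d(go,ko)\le d(o,ko)+O(1)$, the point $go$ is at bounded distance from $[o,ko]$. Hence the fibers have $O(\log2Y)$ elements, and
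\[
N(Y)N(T)\ll\log(2Y)\,N(CYT).
\]
Fix a large $Y$ with $N(Y)\ge Y^{2\delta-\epsilon/2}$. Then $N(CYT)\ge(CY)^{2\delta-\epsilon}N(T)$ for all $T$, and we iterate.
\end{proof}

\begin{lemma}\label{spectral}
\begin{enumerate}
\item If $\delta=1$, then $N(2T)\ll N(T)$ for $T\ge1$.
\item Let $w,w'\in\bbT^2$, with $w$ of order $q$. For $a\in\SL_2(\bbR)$ and $X\ge1$,
\[
\#\{g\in G:\ gw'=w,\ \|ga\|\le X\}\ll q^{-2}X^2+\|a\|^2X^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda<G$ contain $-1$. Let $\mathcal K_t$ be the operator on $L^2(\Lambda\backslash\mathbf H^2)$ that integrates over balls of radius $t\ge1$. It is a function $k_t(s)$ of the Laplacian, whose spectrum we parametrize by $s(1-s)$. The standard bounds for spherical functions give $k_t(s)\asymp e^{st}$ uniformly for $\frac34\le s\le1$, and $|k_t(s)|\ll e^{3t/4}$ when $s(1-s)\ge\frac3{16}$. Let $f_z$ be the sum of the indicator functions of the unit balls about $\gamma z$, $\gamma\in\Lambda$. Then
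\[
\#\{\gamma:d(\gamma z,o)\le t-2\}\ll\langle\mathcal K_tf_z,f_o\rangle\ll\#\{\gamma:d(\gamma z,o)\le t+2\}.
\]

For (1), take $\Lambda=\pm\Gamma$ and $z=o$. The spectral measure of $f_o$ is positive, so $N(2T)\ll N(T)+T^{3/2}$. Lemma~\ref{growth} absorbs the last term.

For (2), let $\Lambda$ be the stabilizer of $\{\pm w\}$. It is a congruence subgroup of index $\asymp q^2$, and the matrices we count lie in one coset $\Lambda g_0$. Take $z=g_0ao$. Then $\|f_z\|_2^2\ll\|f_z\|_\infty\ll\|a\|^4$. The constant functions contribute $O(q^{-2}e^t)$. By Selberg's theorem \cite{Se}, the rest of the spectrum lies in $[\frac3{16},\infty)$, so it contributes $O(\|a\|^2e^{3t/4})$. Take $t=2\log X+2$.
\end{proof}

\subsection{Tame elements}\hfill{}\par
Elements that wind many times around a cusp are rare, but they can dominate a second moment. We will therefore remove them. Fix $0<\eta\le1$. For primitive $v$ let $\ell(v)$ be the least $\ell\ge1$ with $u_v^\ell\in\Gamma$, and put $\ell(v)=\infty$ if there is none.

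\begin{defn}
Let $L\ge1$. An element $g\in\Gamma$ is \emph{$L$-tame in $\Gamma$} if
\[
\|g\|\le L\,\ell(v)\,|v|\,|gv|^{1+\eta}\qquad\text{for all primitive }v .
\]
The set of these elements is denoted by $\Gamma^L$.
\end{defn}

\begin{lemma}\label{tame}
Let $\Gamma$ be non-elementary. There is $\sigma=\sigma(\Gamma)>0$ such that
\begin{enumerate}
\item $\#(\Gamma_T\setminus\Gamma^L)\ll L^{-\sigma}N(T)$ for all $T,L\ge1$;
\item $\#\{g\in\Gamma^L:gv=b\}\le3L|b|^\eta$ for all primitive $v,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from Lemma~\ref{linalg}(3), since two such elements differ by a power of $u_v^{\ell(v)}$.

In (1) we may assume that $L\ge8$. We may also assume that $\Gamma$ has a parabolic element, as otherwise all elements are tame. Put $\sigma=\delta-\frac12>0$, so that $1+\sigma<2\delta$. If $g\in\Gamma_T\setminus\Gamma^L$, there is $v$ with $\ell=\ell(v)<\infty$ and
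\[
M:=\frac{\|g\|}{\ell|v||gv|}>L|gv|^\eta .
\]
In Lemma~\ref{linalg}(3) we have $|\tau|\le M\ell$. Choose $j\in\ell\bbZ$ with $2\ell\le j+\tau<3\ell$, and put $g'=gu_v^j\in\Gamma$. Then
\[
v\in V(g'),\qquad\|g'\|\le4T/M,\qquad|j|\le(M+3)\ell .
\]
Suppose that $X\le|gv|<2X$ and $Y\le M<2Y$, with $X,Y$ dyadic. Given $g'$, there are $O(1)$ choices for $v$ by Lemma~\ref{linalg}(5), and $O(Y)$ choices for $j$. By Lemma~\ref{growth}, the number of such $g$ is $\ll YN(4T/Y)\ll Y^{-\sigma}N(T)$. Sum over $Y\ge LX^\eta/2$ and then over $X$.
\end{proof}

\section{Groups of Critical Exponent Less Than One}\label{thin}

This section contains the proof of Theorem~\ref{B}. Throughout it, $\Gamma$ is non-elementary, $\delta<1$, and $\eta=\delta(1-\delta)/20$. Put $r_g=\psi(\|g\|)$ and $A_g=g^{-1}D(y_g,r_g)\subset\bbT^2$.

\subsection{Correlation of two ellipses}\hfill{}\par

\begin{lemma}\label{cov}
For all $g,h\in\Gamma$,
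\[
|m(A_g\cap A_h)-m(A_g)m(A_h)|\ll\frac{r_gr_h}{\|hg^{-1}\|}
+\sum_{v\in V(g)}\frac{r_g^2r_h}{|hv|}+\sum_{v\in V(h)}\frac{r_h^2r_g}{|gv|}.
\]
\end{lemma}

\begin{proof}
Write the characters of $\bbT^2$ as $\mathrm e(\det(v,x))$, $v\in\bbZ^2$. The Fourier coefficients of $1_{A_g}$ are then $O(r_g^2(1+r_g|gv|)^{-3/2})$. By Parseval's identity, the left side is
\begin{equation}\label{parseval}
\ll r_g^2r_h^2\sum_{i,j\ge0}2^{-3(i+j)/2}\,\nu(2^i/r_g,2^j/r_h),
\end{equation}
where $\nu(X,Y)$ counts the nonzero $v\in\bbZ^2$ with $|gv|\le X$ and $|hv|\le Y$.

If these vectors span $\bbR^2$, then $\nu(X,Y)\ll XY/\|hg^{-1}\|$ by (GN) and Lemma~\ref{linalg}(2). Otherwise, if there are any, they are multiples of a primitive $v$, and
\[
\nu(X,Y)\le2\min(X/|gv|,\,Y/|hv|),
\]
where both ratios are at least $1$. If $v\notin V(g)\cup V(h)$, then $\|hg^{-1}\|\le2|gv||hv|$ by Lemma~\ref{linalg}(1). Bounding the minimum by the product, we again get $\nu(X,Y)\ll XY/\|hg^{-1}\|$. So in all cases
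\[
\nu(X,Y)\ll\frac{XY}{\|hg^{-1}\|}+\sum_{v\in V(g)}\frac Y{|hv|}+\sum_{v\in V(h)}\frac X{|gv|}.
\]
Substitute this in \eqref{parseval}.
\end{proof}

\subsection{Hyperbolic geometry}\hfill{}\par
The next lemma adapts Haagerup's inequality \cite{Ha} to tame elements.

\begin{lemma}\label{haagerup}
For $R\ge1$ and any finitely supported $a:\Gamma^L\to[0,\infty)$,
\[
\sum_{\|hg^{-1}\|\le R}a(g)a(h)\ll L^{1/2}R^{\delta+\eta}\sum_ga(g)^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be a maximal $1$-separated subset of $\mathbf H^2$. For $z\in\mathcal Z$ let $S(z)$ be the set of $g\in\Gamma^L$ with
\[
d(z,[o,g^{-1}o])\le2,\qquad d(z,g^{-1}o)\le2\log R+2 .
\]
Each $g$ belongs to $O(\log2R)$ of these sets. We claim that if $S(z)$ contains an element $g$, then
\begin{equation}\label{iota}
\iota(z):=\#\{\gamma\in\Gamma:d(z,\gamma z)\le6\}\ll LR^\eta .
\end{equation}
Choose $c\in G$ with $cz$ in the standard fundamental domain. Put $Y=\operatorname{Im}cz$ and $v=c^{-1}e_1$. If $Y\le e^3$, then $\iota(z)\ll1$. Otherwise every $\gamma$ counted is $\pm u_v^j$ with $|j|\ll Y$, and so $\iota(z)\ll1+Y/\ell(v)$. The points $co$ and $cg^{-1}o$ have heights $|v|^{-2}\le1$ and $|gv|^{-2}\le1$. The segment joining them reaches height $e^{-2}Y>2$, so their real parts differ by some $\Delta\gg Y$. The distance formula gives
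\[
\|g\|^2+\|g\|^{-2}=2\cosh d(o,g^{-1}o)\ge\Delta^2|v|^2|gv|^2 .
\]
Since $g$ is tame, $Y/\ell(v)\ll L|gv|^\eta$. Finally $2\log|gv|\le d(z,g^{-1}o)$, so $|gv|\ll R$. This proves \eqref{iota}.

Let $P(z)$ be the set of $(g,h)\in S(z)^2$ with $\|hg^{-1}\|\le R$ and $d(z,[g^{-1}o,h^{-1}o])\le2$. Every geodesic triangle has a point within distance $1$ of all three sides. So every pair in our sum belongs to some $P(z)$. If $(g,h)\in P(z)$ and $k=hg^{-1}$, then $gz$ is within $2$ of $[o,k^{-1}o]$. For given $k$, this confines $gz$ to $O(\log2R)$ balls of radius $3$. Hence $\#P(z)\ll\iota(z)N(R)\log2R$. By the Cauchy--Schwarz inequality our sum is at most
\[
\sum_z(\#P(z))^{1/2}\sum_{g\in S(z)}a(g)^2\ll\big(LR^\eta N(R)\big)^{1/2}(\log2R)^{3/2}\sum_ga(g)^2 ,
\]
and $N(R)=R^{2\delta+o(1)}$.
\end{proof}

\begin{lemma}\label{cusp}
Uniformly in $g\in\Gamma$,
\[
\sum_{h\in\Gamma^L}\|h\|^{-\delta+\eta}\sum_{v\in V(g)}\frac1{|hv|}\ll L .
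\]
\end{lemma}

\begin{proof}
Fix a primitive $v$ and dyadic $X,Y$. Let $S$ be the set of $h\in\Gamma^L$ with $X\le|hv|<2X$ and $Y\le\|h\|<2Y$. Lemma~\ref{tame}(2) gives $\#S\ll LX^{2+\eta}$. By Lemma~\ref{linalg}(1), $\|h'h^{-1}\|\le8XY$ for $h,h'\in S$. So Lemma~\ref{haagerup} with $a=1_S$ gives $\#S\ll L(XY)^{\delta+\eta}$.

Put $\theta=(1-\delta)/4$, so that $\theta\delta=5\eta$. The geometric mean of the two bounds, with weights $\theta$ and $1-\theta$, gives
\[
Y^{-\delta+\eta}X^{-1}\#S\ll L\,Y^{-\theta\delta+2\eta}X^{2\theta+\delta+\eta-1}\le L\,Y^{-3\eta}X^{-\theta}.
\]
The set $S$ is empty unless $|v|\le4XY$. By Lemma~\ref{linalg}(5), $V(g)$ contains $O(\log2XY)$ such vectors. The sum over $X$ and $Y$ therefore converges.
\end{proof}

\subsection{Counting the solutions}\hfill{}\par

\begin{proof}[Proof of Theorem~\ref{B}]
Fix $T$ with $\Psi=\Psi(T)\ge1$. For $h\in\Gamma_T$, monotonicity gives $r_h^2N(\|h\|)\le\Psi$. Thus $r_h\ll\Psi^{1/2}\|h\|^{-\delta+\eta}$. Sum Lemma~\ref{cov} over $g,h\in\Gamma_T\cap\Gamma^L$. For the first term, use Lemma~\ref{haagerup} for each dyadic $R$, noting that $\delta+\eta<1$. For the other two terms, use Lemma~\ref{cusp}. We obtain
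\[
\Big\|\sum_{g\in\Gamma_T\cap\Gamma^L}\big(1_{A_g}-m(A_g)\big)\Big\|_2^2\ll L^{1/2}\Psi+L\Psi^{3/2}.
\]
Each set $\{g\in\Gamma_T:r_g^2>t\}$ has the form $\Gamma_{T'}$. Integrating Lemma~\ref{tame}(1) in $t$ gives $\sum_{g\in\Gamma_T\setminus\Gamma^L}m(A_g)\ll L^{-\sigma}\Psi$. Take $L=\Psi^{1/4}$ and $c=\min(1/32,\sigma/16)$. Then the counting function $Z_T=\sum_{g\in\Gamma_T}1_{A_g}$ satisfies $\|Z_T-\Psi\|_1\ll\Psi^{1-4c}$, and hence
\begin{equation}\label{markov}
m\{|Z_T-\Psi(T)|>\Psi(T)^{1-c}\}\ll\Psi(T)^{-3c}.
\end{equation}

For each $j\in\bbN$, select the smallest and the largest of the sets $\Gamma_T$ with $j\le\Psi(T)^c<j+1$, if there are any. By \eqref{markov} and the Borel--Cantelli lemma, the asymptotic formula holds a.e.\ along the selected sets. The two values of $\Psi$ selected for $j$ differ by $O(j^{1/c-1})=O(\Psi^{1-c})$. Since $Z_T$ is monotone in $T$, the formula holds for all large $T$.
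\end{proof}

Part (1) of Theorem~\ref{A} is the Borel--Cantelli lemma, and holds for all $\Gamma$ and $y$. So Theorem~\ref{A} is now proved when $\delta<1$.

\section{An Equidistribution Estimate for Arbitrary Subgroups}\label{secequi}

Here we prove Theorem~\ref{equi}. The function $H_y$ is non-decreasing, and it tends to infinity if $y$ is not rational. It is unchanged when $y$ is rotated by a right angle. For $X,Y\ge1$ we have
\begin{equation}\label{Hprop}
\begin{gathered}
H_y(X)\le2X,\qquad H_y(XY)\le YH_y(X),\\
H_y(X)\le(1+X\|y-y'\|)H_{y'}(X).
\end{gathered}
\end{equation}

\subsection{Non-concentration of a linear form}\hfill{}\par

\begin{lemma}\label{bohr}
For $X\ge1$, $\rho>0$ and $t\in\bbR$,
\[
\#\{b\in\bbZ^2:\ |b|\le X,\ \|b\cdot y-t\|\le\rho\}\ll X^2\Big(\rho+\frac1X+\frac1{H_y(X/\rho)}\Big).
\]
\end{lemma}

\begin{proof}
The lattice $\{(b/X,(b\cdot y-j)/\rho):b\in\bbZ^2,\ j\in\bbZ\}$ in $\bbR^3$ has covolume $1/(X^2\rho)$. Its dual is $\{(X(a-qy),\rho q):a\in\bbZ^2,\ q\in\bbZ\}$. Subtracting one solution from all the others, we get distinct lattice points in the ball of radius $3$ about $0$.

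If the solutions $b$ are collinear, there are $O(X)$ of them. If the lattice points span $\bbR^3$, there are $O(X^2\rho)$ by (GN). In the remaining case they span the plane orthogonal to a primitive dual vector with $q\ne0$. The lattice meets this plane in a lattice of covolume
\[
\frac{|(X(a-qy),\rho q)|}{X^2\rho}\gg\frac{H_y(X/\rho)}{X^2},
\]
and we apply (GN) in the plane.
\end{proof}

\subsection{A bilinear estimate}\hfill{}\par
Let $\mathcal M\subset G$ be the monoid of matrices with non-negative entries. It is freely generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Put $\chi(g)=\max(0,2-\|g\|/T)$.

\begin{lemma}\label{weyl}
Let $\Lambda$ be a left coset of any subgroup of $G$. For $0\ne\xi\in\bbZ^2$,
\[
S(\xi):=\sum_{g\in\mathcal M\cap\Lambda}\chi(g)\,\mathrm e(\xi\cdot gy)\ll|\xi|\,T^2H_y(T)^{-2\kappa}.
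\]
\end{lemma}

\begin{proof}
Put $H=H_y(T)$, $B=H^{1/2}$ and $A=B^{1/100}=H^{2\kappa}$. We may assume that $H$ is large. Recall that $H\le2T$.

Right multiplication by a generator replaces the column sums $(\alpha,\beta)$ of a matrix by $(\alpha,\alpha+\beta)$ or $(\alpha+\beta,\beta)$. By the Euclidean algorithm, the column sums determine an element of $\mathcal M$. Let $\mathcal P$ be the set of words that have a column sum greater than $B$, while their proper prefixes do not. Apart from $O(B^2)$ elements, each $g\in\mathcal M$ is uniquely of the form $g_1g_2$ with $g_1\in\mathcal P$ and $g_2\in\mathcal M$. If $\alpha\ge\beta$ are the column sums of $g_1\in\mathcal P$, in either order, then $\beta\le B<\alpha\le B+\beta$. In particular $\|g_1\|\le3B$.

If $\chi(g_1g_2)\ne0$, the entries of $g_1g_2$ have sum at most $4T$. So the rows of $g_2$ have lengths at most $4T/\alpha$ and $4T/\beta$. By Lemma~\ref{linalg}(4) there are $O(T^2/\alpha\beta)$ such $g_2$. Each $\beta$ occurs with at most $\beta$ values of $\alpha$. Hence the prefixes with $\beta\le B/A$ contribute $O(T^2/A)$ to $S(\xi)$. For the other prefixes, $\|g_2\|\le X:=8AT/B$.

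Partition $\mathcal M\cap G_X$ into $O(A^8)$ cells $\mathcal C$, using cubes of side $T/(AB)$ in the space of matrices. On each cell, $g_2\mapsto\chi(g_1g_2)$ varies by $O(1/A)$. Replace it by one of its values on the cell. This affects only products of norm at most $3T$, so it costs $O(T^2/A)$. For a left coset $\Lambda'$ of the same subgroup put
\[
f_{\mathcal C,\Lambda'}(\zeta)=\sum_{g\in\mathcal C\cap\Lambda'}\mathrm e(\zeta\cdot gy).
\]
We have shown that
\begin{equation}\label{bilinear}
|S(\xi)|\ll\frac{T^2}A+\sum_{\mathcal C}\sum_{g_1\in\mathcal P}\big|f_{\mathcal C,\,g_1^{-1}\Lambda}(g_1^t\xi)\big| .
\end{equation}

Write $\xi$ as a multiple of a primitive vector $v$, and let $\mu(b)=\#\{g_1\in\mathcal P:g_1^tv=b\}$. Then $\sum_b\mu(b)\ll B^2$, and $\mu(b)\ll1+B/|b|$ by Lemma~\ref{linalg}(3). Therefore $\sum_b\mu(b)^2\ll B^2\log B$.

Next take a Schwartz function $\Phi\ge0$ on $\bbR^2$ that is at least $1$ on $D(0,4)$ and has Fourier transform supported in $D(0,1)$. Inserting the weight $\Phi(\zeta/(B|\xi|))$ and using Poisson summation, we get
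\[
\sum_{\Lambda'}\sum_{|\zeta|\le3B|\xi|}|f_{\mathcal C,\Lambda'}(\zeta)|^2
\ll B^2|\xi|^2\,\#\{(g,g')\in G_X^2:\ \|gy-g'y\|\le1/B\}.
\]
We have $X\ge B$ and $H_y(XB)\ge H\ge B$. For fixed $g'$, Lemma~\ref{bohr} thus leaves $O(X^2/B)$ choices for the first row of $g$. By Lemma~\ref{linalg}(4), the number of pairs is $O(X^4B^{-1/2})$. The Cauchy--Schwarz inequality now bounds the double sum in \eqref{bilinear} by a constant times
\[
A^8\cdot B(\log B)^{1/2}\cdot B|\xi|X^2B^{-1/4}\ll|\xi|T^2A^{10}B^{-1/5}\le|\xi|T^2/A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
Put $H=H_y(T)$. Since $N(2T)\ll T^2$, we may enlarge $Q$ and assume that $\rho\ge H^{-\kappa}$. Let $J$ be the rotation by a right angle. Inspection of signs shows that $G=\bigcup_{i,j}J^i\mathcal MJ^j$. After rotating $y$ and $Q$, it suffices to count in $\mathcal M\cap\Lambda$, where $\Lambda=J^{-i}\Gamma J^{-j}$ is a left coset of a conjugate of $\Gamma$. Majorize $1_Q$ by a non-negative trigonometric polynomial with frequencies $|\xi|\le1/\rho$ and coefficients $O(\rho^2)$. By Lemma~\ref{weyl}, the count is
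\[
\ll\rho^2\sum_{|\xi|\le1/\rho}|S(\xi)|\ll\rho^2N(2T)+\rho^{-1}T^2H^{-2\kappa}.\qedhere
\]
\end{proof}

\section{Groups of Critical Exponent One}\label{one}

From now on $\delta=1$, and tameness is defined with $\eta=1$. We write $H_n=H_y(2^n)$.

\subsection{Preliminary reductions}\hfill{}\par
We use the second moment method in the following form. Let $F_n\ge0$ be bounded functions with $\sum_n\int F_n=\infty$, and suppose that
\begin{equation}\label{second}
\int\Big(\sum_{n\le M}F_n\Big)^2dm\le(C+o(1))\Big(\sum_{n\le M}\int F_n\,dm\Big)^2\qquad(M\to\infty).
\end{equation}
Then infinitely many $F_n$ are positive on a set of measure at least $1/C$. To see this, apply the Cauchy--Schwarz inequality to the sums over $M_0\le n\le M$.

\begin{lemma}\label{zeroone}
Let $\psi_j(T)=\psi(2^jT)$. If $\inf_{j\ge0}m(W(y,\psi_j))>0$, then $W(y,\psi)$ is conull.
\end{lemma}

\begin{proof}
The sets $W(y,\psi_j)$ decrease, so their intersection has positive measure. If $\gamma\in\Gamma$ and $\|\gamma\|\le2^i$, then $\gamma W(y,\psi_{i+j})\subset W(y,\psi_j)$. So the intersection is $\Gamma$-invariant. It is conull because $\Gamma$ contains a hyperbolic matrix, and such a matrix acts ergodically.
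\end{proof}

\begin{lemma}\label{density}
Let $U\ge1$, $H=H_y(U)$ and $\beta=H^{-\kappa/4}$. Suppose that $0<sU\le H^{1/4}$ and $N(U)\ge\beta U^2$. If both sides of a rectangle $P\subset\bbR^2$ are at least $\beta$, then
\[
\sum_{h\in\Gamma_U}\sum_{\lambda\in\bbZ^2}m\big(P\cap(h^{-1}D(y,4s)+\lambda)\big)\ll m(P)\,N(U)s^2 .
\]
\end{lemma}

\begin{proof}
The left side equals $\int_{D(y,4s)}\#\{(h,\lambda):h^{-1}y'+\lambda\in P\}\,dy'$. By \eqref{Hprop}, $H_{y'}(U)\gg H^{3/4}$ on this disc. Cover $P$ by $O(m(P)/\beta^2)$ discs of radius $\beta/4$. By Theorem~\ref{equi} and Lemma~\ref{spectral}(1), each of them contributes $O(\beta^2N(U)+\beta^3U^2)=O(\beta^2N(U))$ to the integrand.
\end{proof}

\subsection{The second moment}\hfill{}\par

\begin{prop}\label{generic}
Let $y$ be non-rational. Assume that $y$ is Diophantine or that $\Gamma$ has finite index. Let $\cA\subset\bbN$ satisfy
\[
\#\{n\in\cA:H_n\le X\}=O_{y,\cA}(\log X)\quad(X\ge2),\qquad\sum_{n\in\cA}N(2^n)\psi(2^n)^2=\infty .
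\]
Then $m(W(y,\psi))\ge c_0$, where $c_0>0$ depends only on $\Gamma$.
\end{prop}

\begin{proof}
If $y$ is Diophantine, then $\log H_n\asymp_y n$ for large $n$. So under either assumption $N(2^n)=4^nH_n^{o(1)}$. Put
\[
r_n=\min\big(\psi(2^n),N(2^n)^{-1/2}\big),\qquad E_n=N(2^n)r_n^2 .
\]
The $r_n$ are non-increasing and $\sum_{\cA}E_n=\infty$. Since $\sum_{\cA}(\log H_n)^{-2}<\infty$, we may delete from $\cA$ all $n$ with $E_n<(\log H_n)^{-2}$. Then $2^nr_n=H_n^{o(1)}$ on $\cA$. We may also assume that all $n\in\cA$ are large in terms of $\Gamma$ and $y$.

\medskip\noindent\textbf{The test functions.}
Let $S_n$ be the set of $g\in\Gamma$ such that
\begin{itemize}
\item $2^n/K\le\|g\|\le2^n$, and $g$ is $K$-tame in $\Gamma$;
\item $g$ and $g^{-1}$ are $H_n^{1/100}$-tame in $G$.
\end{itemize}
By Lemma~\ref{tame} for $G$, the second condition removes $o(N(2^n))$ elements. By Lemmas~\ref{growth} and~\ref{tame} for $\Gamma$, we can fix $K=K(\Gamma)$ so that $\#S_n\ge N(2^n)/2$.

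Let $q$ attain the minimum defining $H_n$, and let $w_n$ be a point of $q^{-1}\bbZ^2$ nearest to $y$. Then $q\le H_n$ and $|y-w_n|\le2^{-n}H_n$. If $y$ is Diophantine, put $D_{n,g}=D(y,r_n)$. Otherwise $\Gamma$ has finite index, and we put
\[
D_{n,g}=\{z\in D(y,r_n):\ |g^{-1}(z-w_n)|>c_12^n|z-w_n|\}.
\]
For fixed $z\ne w_n$, failure of this inequality confines the rows of $g^{-1}$ to a strip of width $2c_12^n$. By Lemma~\ref{linalg}(4), it fails for $O(4^n(c_1+2^{-n})^{1/2})$ elements of $S_n$. So for a small $c_1=c_1(\Gamma)$, the periodic function
\[
F_n(x)=\sum_{g\in S_n}\sum_{\lambda\in\bbZ^2}1_{D_{n,g}}(g(x-\lambda))
\]
satisfies $\int F_n\asymp E_n$ in both cases. A point at which infinitely many $F_n$ are positive lies in $W(y,\psi)$.

We will show that for $n\le p$ in $\cA$,
\begin{equation}\label{pair}
\int F_nF_p\,dm\ll E_nE_p+2^{-(p-n)/2}E_n+H_p^{-\kappa/100}.
\end{equation}
The last term has finite sum over all $n\le p$ in $\cA$, by the hypothesis on $\cA$. So \eqref{pair} gives \eqref{second} with $C=C(\Gamma)$, which proves the proposition.

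Write
\[
T=2^n,\quad U=2^p,\quad r=r_n,\quad s=r_p\le r,\quad H=H_p,\quad\beta=H^{-\kappa/4}.
\]
Both $rT$ and $sU$ are $H^{o(1)}$, where $o(1)\to0$ as $n\to\infty$ uniformly in $p$. We have
\begin{equation}\label{triple}
\int F_nF_p\,dm=\sum_{g\in S_n}\sum_{h\in S_p}\sum_{\lambda\in\bbZ^2}m\big(g^{-1}D_{n,g}\cap(h^{-1}D_{p,h}+\lambda)\big).
\end{equation}
We split this sum according to the norm of $k=hg^{-1}$, which satisfies $U/T\ll\|k\|\le TU$.

\medskip\noindent\textbf{Case 1}: $\|k\|\ge\beta^{1/4}TU$.

Fix $g$. The ellipse $g^{-1}D(y,r)$ has semi-axes $r\|g\|$ and $r/\|g\|$. If $r/\|g\|\ge\beta$, apply Lemma~\ref{density} to the circumscribed rectangle. It shows that $g$ contributes $O(r^2E_p)$.

Now suppose that $r/\|g\|<\beta$, so that $T^{-2}\le\beta^{1-o(1)}$. Let $P$ be the rectangle with the same center and axes as the ellipse, and with half-sides $2r\|g\|$ and $2\beta$. Let $e_g,e_h$ be unit vectors along the long axes of $g^{-1}D(y,r)$ and $h^{-1}D(y,s)$, and let $\alpha=|\det(e_g,e_h)|$. Then $|he_g|\le\alpha\|h\|+\|h\|^{-1}$. Lemma~\ref{linalg}(1) with $v=e_g$ gives $\|k\|\le TU(\alpha+2KT^{-2})$. Hence $\alpha\ge\beta^{1/4}/2$.

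Suppose that a term of \eqref{triple} is nonzero, and let $x$ be a point of the intersection. Since the two ellipses lie in transverse strips, the term is at most $4rs/(\alpha\|g\|\|h\|)$. The parallelogram
\[
\{x+t_1e_h+t_2e_g:\ |t_1|\le\beta/\alpha,\ |t_2|\le s/(\alpha\|h\|)\}
\]
has area $4\beta s/(\alpha\|h\|)$. Both $|t_i|$ are $O(\beta^{3/4})$, while $r\|g\|$ and $s\|h\|$ are $H^{o(1)}$. So the parallelogram lies in $P$. Also $|t_1he_h|\le s$ and $|t_2he_g|\le2s$, so it lies in $h^{-1}D(y,4s)+\lambda$. The term is therefore at most
\[
\frac r{\beta\|g\|}\,m\big(P\cap(h^{-1}D(y,4s)+\lambda)\big).
\]
By Lemma~\ref{density}, $g$ again contributes $O(r^2E_p)$. The total in Case 1 is $O(E_nE_p)$.

\medskip\noindent\textbf{Case 2}: $\|k\|\le H^{1/10}$.

If this case occurs, then $U/T\ll H^{1/10}$, and \eqref{Hprop} gives $T\gg H_n\gg H^{9/10}$. Every integer matrix $M$ with
\[
\|M\|\le4H^{1/10},\qquad\|My\|\le4H^{1/10}r
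\]
is then singular. Otherwise, multiplying by the adjugate and taking $q=|\det M|$, we would get $H_n\le16H^{1/5}(1+rT)$, which is too small.

A nonzero term of \eqref{triple} has $\|(k-1)y\|\le\|k\|r+s\le2H^{1/10}r$. So $k-1$ is singular, which means that $k=u_b^j$ for a primitive $b$ and some $j\in\bbZ$. If $k$ and $k'$ both occur, then $(k-1)+(k'-1)$ is singular too. It follows that all $k\ne1$ that occur fix the same vector $b$.

The sets $kD(y,r)$ and $D(y,s)$ have diameter $o(1)$. So each pair $(g,h)$ has at most one nonzero term, and this term is $O(r^2/\|k\|)$. For fixed $g$ and $k\ne1$ we have $h(g^{-1}b)=b$, which leaves $O(|b|)$ choices for $h$ by Lemma~\ref{tame}(2). Each of them has $\|k\|\gg\max(|b|^2,U/T)$. The value $k=1$ occurs only if $U/T\ll1$. Thus $g$ contributes $O(r^2(T/U)^{1/2})$, and the total in Case 2 is $O(2^{-(p-n)/2}E_n)$.

\medskip\noindent\textbf{Case 3}: $H^{1/10}<\|k\|<\beta^{1/4}TU$.

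Fix $g$ and a dyadic $R$, and consider those $h$ in this case with $R/2<\|k\|\le R$. We assume that there is at least one. Define a norm on $\bbR^2$ by
\[
|v|_*=\min\{U|v_1|+R|gv_2|:\ v=v_1+v_2\}.
\]
Since $U/T\ll R\le TU$, we have
\begin{equation}\label{star}
|hv|\le|v|_*,\qquad|gv|\ll\frac TU|v|_*,\qquad|v|\ll\frac TR|v|_* .
\end{equation}
The unit ball of this norm contains $D(0,1/U)$ and a vector of length $\|g\|/R$. So its area is $\gg Z^{-2}$, where $Z^2=RU/T$. By Minkowski's second theorem, $\bbZ^2$ has a basis $v,v'$ with
\[
X:=|v|_*\le|v'|_*\ll Z^2/X .
\]
Since $h$ is tame in $G$, \eqref{star} gives $U\ll H^{1/100}X^3T/R$. As $R>H^{1/10}$, this gives $X\gg H^{3/100}$. In the other direction, $X/U\ll Z/U\ll\beta^{1/8}$.

Suppose that $x$ lies in one of the intersections in \eqref{triple}. Modulo $1$ we have $\det(gv,gx)=\det(v,x)\equiv\det(hv,h(x-\lambda))$. Hence
\[
\|\det(hv,y)-\det(gv,y)\|\le\rho:=r|gv|+sX=H^{o(1)}X/U .
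\]
Here $\rho\le\beta^{1/9}$ and $X^{-1}\le\beta^{1/9}$, and $H_y(X/\rho)=H^{1+o(1)}$ by \eqref{Hprop}. By Lemma~\ref{bohr}, $hv$ takes $O(X^2\beta^{1/9})$ values. By Lemma~\ref{linalg}(4), there are $O(Z^2\beta^{1/18})$ choices for $h$. The ellipses have diameter $H^{o(1)}$, so each $h$ gives at most $H^{o(1)}$ nonzero terms. Each term is $O(rs/R)$. Summing over $g$, we find that one value of $R$ contributes at most
\[
H^{o(1)}\cdot T^2\cdot Z^2\beta^{1/18}\cdot\frac{rs}R=H^{-\kappa/72+o(1)}.
\]

To finish the proof of \eqref{pair}, we show that only $O_{\Gamma,y}(\log H)$ values of $R$ contribute. There are $O(n)$ values in all. This suffices if $y$ is Diophantine or if $H>T^{1/10}$. In the remaining case the discs are truncated, and $|w_n-w_p|\le2H/T<H^{-2}$. So $w_n=w_p=w\in q^{-1}\bbZ^2$ for some $q\le H$. Let $g^{-1}z=h^{-1}z'+\lambda$ with $z\in D_{n,g}$ and $z'\in D_{p,h}$. Then $|z-w|\le2H/T$ and $|z'-w|\le2H/U$, and
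\[
\mu:=g^{-1}(z-w)-h^{-1}(z'-w)\in q^{-1}\bbZ^2 .
\]
If $\mu=0$, the nonzero vector $v=g^{-1}(z-w)$ satisfies $|gv|\ll|v|/T$ and $|hv|\ll|v|/U$, by the truncation. Lemma~\ref{linalg}(1) then gives $R\asymp U/T$. If $\mu\ne0$, let $v$ be the primitive vector in the direction of $q\mu$. Then $|v|\le4H^2$ and $|hv|\le4H^2R/T$. Since $h^{-1}$ is tame in $G$,
\[
U\ll H^{1/100}|hv||v|^2\ll H^7R/T .
\]
So $H^{-7}TU\ll R\le TU$. Together these two ranges contain $O(\log H)$ dyadic numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
It remains to prove (2) when $\delta=1$ and $y$ is Diophantine. By monotonicity and Lemma~\ref{spectral}(1), $\sum_nN(2^n)\psi_j(2^n)^2=\infty$ for each $j$. Apply Proposition~\ref{generic} to each $\psi_j$ with $\cA=\bbN$, and then apply Lemma~\ref{zeroone}.
\end{proof}

\section{Subgroups of Finite Index}\label{lattices}

In this section $\Gamma$ has finite index, so $N(T)\asymp T^2$. Put $\epsilon_n=2^n\psi(2^n)$. The series $\sum_g\psi(\|g\|)^2$ and $\sum_n\epsilon_n^2$ converge or diverge together.

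\subsection{The obstruction}\hfill{}\par
The set $\bbT^2[q]$ of the $q^2$ points of order dividing $q$ is invariant. So if $w\in\bbT^2[q]$ and $\|gx-y\|<r$, then
\begin{equation}\label{trap}
\operatorname{dist}(x,\bbT^2[q])\le\|g\|\,(r+\|y-w\|).
\end{equation}

\begin{prop}\label{null}
If $y$ is not rational and $\fS(y,\psi)<\infty$, then $W(y,\psi)$ is null.
\end{prop}

\begin{proof}
Let $W_n$ be the set of $x$ having a solution with $2^n\le\|g\|<2^{n+1}$. Then $m(W_n)\ll\epsilon_n^2$. Let $\fS_q$ be the $q$-th term of $\fS(y,\psi)$. Remove from $I_q$ the $q^2$ indices with the largest $\epsilon_n$, and also the last $q^2$ indices. The corresponding sets $W_n$ have total measure $O(\fS_q)$.

Suppose that some indices remain. Choose $w$ of order $q$ with $\|y-w\|\le2^{-\max I_q}$. Each remaining $n$ has $\epsilon_n\le\fS_q^{1/2}/q$ and $2^n\|y-w\|\le2^{-q^2}$. By \eqref{trap}, all the remaining $W_n$ lie within $2\fS_q^{1/2}/q+2^{1-q^2}$ of $\bbT^2[q]$. Therefore
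\[
m\Big(\bigcup_{n\in I_q}W_n\Big)\ll\fS_q+q^24^{-q^2}.
\]
This is summable in $q$, and each $I_q$ is finite. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Discs with a rational center}\label{rational}\hfill{}\par
Let $w$ have order $q$. Put $t_n=\min(1,\epsilon_n)$ and $r_n=2^{-n}t_n$. Fix $K=K(\Gamma)$ so that $S_n=\{g\in\Gamma:2^n/K\le\|g\|\le2^n\}$ has $\asymp4^n$ elements. For $g\in S_n$ define the truncated ellipse
\[
P_{n,g}=\{x\in\bbR^2:\ |gx|<r_n/2,\ |x|\ge t_n/(4K)\}\subset D(0,t_n).
\]
The disc removed has radius at most half the major semi-axis, so $m(P_{n,g})\asymp r_n^2$. With congruences taken modulo $\bbZ^2$, put
\[
F_{n,u}(x)=\sum_{g\in S_n,\ gu\equiv w}1_{P_{n,g}}(x-u),\qquad F_n=\sum_{u\in q^{-1}\bbZ^2}F_{n,u}.
\]
The function $F_n$ is periodic, and $\int_{\bbT^2}F_n\asymp t_n^2$. If $F_n(x)>0$, then $\|gx-w\|<r_n/2$ for some $g\in S_n$.

\begin{lemma}\label{bush}
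\begin{enumerate}
\item $F_n\ll q^2$ everywhere.
\item Let $q$ be larger than an absolute constant. If $n\le p$, $2^n\ge q^{30}$ and $t_n,t_p\ge q^{-2}$, then
\[
\int_{\bbT^2}F_nF_p\,dm\ll t_n^2t_p^2+t_p^2\big(q^{-2}+2^{-(p-n)/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_\alpha$ be the unit vector with argument $\alpha$, and put
\[
\phi_{n,u}(\alpha)=\#\{g\in S_n:\ gu\equiv w,\ |ge_\alpha|\le2K2^{-n}\}.
\]
The function $F_{n,u}$ vanishes outside $D(u,t_n)$, and $F_{n,u}(x)\le\phi_{n,u}(\arg(x-u))$. By Lemma~\ref{linalg}(1), two elements counted by $\phi_{n,u}(\alpha)$ satisfy $\|g'g^{-1}\|\le4K$. So $\phi_{n,u}\ll1$, and (1) follows.

For (2), we first show that every arc $I$ of length $\asymp q^{-8}$ satisfies
\begin{equation}\label{arcs}
\int_I\phi_{n,u}(\alpha)\,d\alpha\ll q^{-2}|I| .
\end{equation}
Each $g$ is counted on a set of angles of length $O(4^{-n})$. Let $a\in\SL_2(\bbR)$ expand the middle direction of $I$ by $q^4$ and contract the orthogonal direction by $q^{-4}$. Any $g$ counted somewhere on $I$ has $\|ga\|\ll q^{-4}2^n$. By Lemma~\ref{spectral}(2), the number of these $g$ is $\ll q^{-10}4^n+q^22^{3n/2}\ll q^{-10}4^n$. This proves \eqref{arcs}, and the same bound holds for $p$.

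The integral in (2) is the sum of the terms $\int_{\bbR^2}F_{n,u}F_{p,u'}$, where $u$ runs over $q^2$ representatives modulo $\bbZ^2$ and $u'$ runs over $q^{-1}\bbZ^2$.

\medskip\noindent\textbf{Case 1}: $u=u'$.

If $P_{n,g}$ meets $P_{p,h}$ and $gu\equiv hu\equiv w$, then $k=hg^{-1}$ fixes $w$. Lemma~\ref{linalg}(1) gives $\|k\|\le4K2^{p-n}$. By Lemma~\ref{spectral}(2), these terms have sum
\[
\ll4^nr_p^2\big(q^{-2}4^{p-n}+2^{3(p-n)/2}\big)=t_p^2\big(q^{-2}+2^{-(p-n)/2}\big).
\]

\noindent\textbf{Case 2}: $u\ne u'$.

Let $t_-=\min(t_n,t_p)$ and $t_+=\max(t_n,t_p)$. A nonzero term requires $1/q\le|u-u'|\le2t_+$, so there are $O(q^4t_+^2)$ such terms. It suffices to show that each is $O(q^{-4}t_-^2)$.

The integrand is bounded and is supported in $D(u,t_n)\cap D(u',t_p)$. The points within $q^{-6}$ of the line through $u$ and $u'$ contribute $O(q^{-6}t_-)=O(q^{-4}t_-^2)$. Let $\Omega$ be the rest of the intersection. On $\Omega$ use as coordinates the arguments $\alpha,\alpha'$ of $x-u$ and $x-u'$, measured from that line. With $\Delta=|u-u'|$,
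\[
|x-u|=\frac{\Delta|\sin\alpha'|}{|\sin(\alpha-\alpha')|},\qquad
|x-u'|=\frac{\Delta|\sin\alpha|}{|\sin(\alpha-\alpha')|},
\]
\[
dx=\frac{|x-u||x-u'|}{|\sin(\alpha-\alpha')|}\,d\alpha\,d\alpha' .
\]
All three sines have absolute value at least $q^{-7}$ on $\Omega$. Divide the $(\alpha,\alpha')$-torus into squares of side $\asymp q^{-8}$. On a square that meets $\Omega$, the two distances and the Jacobian vary by bounded factors. So these squares correspond to disjoint regions inside a disc of radius $O(t_-)$. By \eqref{arcs}, the mean of $F_{n,u}F_{p,u'}$ on each region is $O(q^{-4})$. This gives the required bound.
\end{proof}

\subsection{The criterion}\hfill{}\par

\begin{proof}[Proof of Theorem~\ref{C}(1)]
By Proposition~\ref{null}, we may assume that $\fS(y,\psi)=\infty$. Then there is $\cA\subset\bbN$ with
\[
\#(\cA\cap I_q)\le q^2\ \text{ for all }q,\qquad\sum_{n\in\cA}\epsilon_n^2=\infty .
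\]
The shifted set $\cA-1$ meets each interval $I_q$ in at most $q^2+1\le2q^2$ points. So $\fS(y,\psi_1)=\infty$, and by induction $\fS(y,\psi_j)=\infty$ for all $j$. By Lemma~\ref{zeroone}, it suffices to bound $m(W(y,\psi))$ below by a positive constant depending only on $\Gamma$.

Call $n\ge2$ \emph{resonant} if there is a rational point $w$, of some order $q$, with
\[
2^n\ge q^{30},\qquad\|y-w\|\le q^{-3}2^{-n}.
\]
We will repeatedly use that distinct points of orders $q$ and $q'$ are at least $1/(qq')$ apart.

Let $X\ge2$. If $H_n\le X$, there is $w$ of order at most $X$ with $\|y-w\|\le X2^{-n}$. This point is the same for all such $n$ with $2^n\ge X^{30}$. If such an $n$ is not resonant, then $X^{-3}<2^n\|y-w\|\le X$. Hence only $O(\log X)$ non-resonant indices have $H_n\le X$. If $\sum\epsilon_n^2$ diverges over the non-resonant indices, Proposition~\ref{generic} finishes the proof.

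We may therefore assume that every $n\in\cA$ is resonant, with $q$ large. For such $n$, every other rational point of order at most $q$ is more than $q2^{-n}$ away from $y$. It follows that $q_n=q$ and $H_n\ge q$. Also, $w$ is the same throughout the block $\cA\cap I_q$. We delete the indices with $t_n<q_n^{-2}$. They contribute at most $\sum_qq^{-2}$, so we still have $\sum_\cA t_n^2=\infty$.

If $n<p$ lie in different blocks, then $1/(q_nq_p)\le2^{1-n}$. So $q_p\ge2^{n/2}$, and $p\ge15n$. Number the nonempty blocks in order, and keep one residue class modulo $5$ on which the sum still diverges. Then, for $n<p$ in different blocks,
\begin{equation}\label{far}
H_p\ge q_p\ge2^{15^4n/2},\qquad\text{and so}\qquad H_p^{-\kappa/4}\le8^{-n}.
\end{equation}

For $n\in\cA$ define $F_n$ as in \S\ref{rational}, using the point $w$ of its block. Since $\|y-w\|\le r_n/2$, we have $F_n\le\sum_{g\in S_n}1_{g^{-1}D(y,r_n)}$. The ellipses in this sum have minor semi-axes at least $4^{-n}t_n\ge8^{-n}$. For $n<p$ in different blocks, \eqref{far} lets us apply Lemma~\ref{density} to their circumscribed rectangles, with $U=2^p$ and $s=r_p$. This gives $\int F_nF_p\ll t_n^2t_p^2$.

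Within one block we use Lemma~\ref{bush}(2). The block has at most $q^2$ elements, so for fixed $p$ the last terms in that lemma have sum $O(t_p^2)$. Altogether, with all sums taken over $\cA$,
\[
\int\Big(\sum_{n\le M}F_n\Big)^2dm\ll\Big(\sum_{n\le M}t_n^2\Big)^2+\sum_{n\le M}t_n^2 .
\]
This is \eqref{second} with $C=C(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $y$ have order $q$. By \eqref{trap}, $W(y,\psi)$ lies within distance $\omega$ of $\bbT^2[q]$. So its measure is at most $\pi q^2\omega^2$. For the lower bound, take $w=y$ in \S\ref{rational}. Lemma~\ref{bush}(1) gives $m\{F_n>0\}\gg t_n^2/q^2$. Since $\limsup\epsilon_n\ge\omega/2$,
\[
m(W(y,\psi))\ge\limsup_{n\to\infty}m\{F_n>0\}\gg q^{-2}\min(1,\omega^2).
\]
If $\omega=\infty$, the same lower bound holds for every $\psi_j$, and Lemma~\ref{zeroone} applies.
\end{proof}

\subsection{The corollaries}\hfill{}\par

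\begin{proof}[Proof of Corollary~\ref{kurzweil}]
Suppose that $\|qy\|\ge e^{-Cq^2}$ for all $q$. If $n\in I_q$, then $e^{-Cq^2}\le q2^{-n}$. So $\#I_q=O_C(q^2)$, and $\fS(y,\psi)\asymp_C\sum_n\epsilon_n^2$. Theorem~\ref{C} gives the dichotomy.

If there is no such $C$, put $n_0=0$ and choose positive integers $Q_j,n_j$ inductively with
\[
n_j\ge\max(4,\ 2n_{j-1},\ j^2Q_j^2),\qquad\|Q_jy\|\le4^{-n_j}.
\]
Let $\psi(T)=n_j^{-1/2}/T$ for $2^{n_{j-1}}\le T<2^{n_j}$. This function is decreasing, and $\sum_n\epsilon_n^2=\sum_j(1-n_{j-1}/n_j)=\infty$. By \eqref{trap}, the points having a solution in the $j$-th range lie within $n_j^{-1/2}+2^{-n_j}$ of $\bbT^2[Q_j]$. These points have measure $O(j^{-2})$, so $W(y,\psi)$ is null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{endpoint}]
Only the existence of infinitely many solutions for $\alpha=\delta$ needs proof. If $\Gamma$ has infinite index, then $\delta<1$ and $N(T)\asymp T^{2\delta}$, so Theorem~\ref{A} applies. If $\Gamma$ has finite index and $y$ is not rational, then infinitely many $I_q$ are nonempty, and Theorem~\ref{C}(1) applies.

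Finally, let $\Gamma$ have finite index and let $y$ be rational. The stabilizer $\Lambda$ of $y$ in $\Gamma$ is a lattice. Write $x=y+z$ with $0<|z|<1$, and let $\vartheta$ be the rotation taking $e_1$ to $z/|z|$. The geodesic flow on $\Lambda\backslash\SL_2(\bbR)$ is ergodic. So for a.e.\ direction of $z$ there are $g_i\in\Lambda$ and $T_i\to\infty$ with $g_i\vartheta\operatorname{diag}(T_i,T_i^{-1})\to1$. Then $\|g_i\|\to\infty$ and $\|g_i\|\,|g_iz|\to|z|<1$. Since $g_ix-y\equiv g_iz$, these $g_i$ are solutions for all large $i$.
\end{proof}

\end{document}
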